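# Surface waves in a randomly perturbed lattice half plane: a proof of the moment equations by determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a surface wave of the discrete Gurtin–Murdoch model that meets a long patch of small, independent mass perturbations. Garnier and Sharma obtained the limiting equations for the moments of its reflectance and transmittance by a diffusion approximation for a continuum of coupled modes. We give an elementary and self-contained proof. The reflection and transmission coefficients are ratios of determinants whose expansions in principal minors are orthogonal. Hadamard's inequality then shows that all radiative and evanescent modes together can be replaced by one complex number. What remains is a fractional linear recursion, and one Taylor expansion yields all the joint moments. The perturbations need no moment beyond the second. We also show that the equations fail at the single frequency for which the surface wavenumber is $\pi/2$.

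## 1. Introduction

A wave guided by the surface of a crystal is affected by surface defects in two ways. It is scattered backwards along the surface, and it loses energy to the bulk. When the defects are weak and numerous, the two effects build up over comparable distances.

A convenient setting for this question is the lattice version [3] of the surface elasticity of Gurtin and Murdoch [2]. Garnier and Sharma [1] perturbed $N$ consecutive boundary masses of this lattice by independent random amounts of variance $\sigma^2$. Their main result, Proposition 4.1 of [1], describes the moments of the reflectance as $\sigma\to0$ with $N\sigma^2$ of order one. Two companion systems describe moments involving the transmittance.

The derivation in [1] expands the field in the eigenfunctions of the transverse operator and eliminates the evanescent modes. It applies diffusion approximation theory [4] to an initial value problem for a continuum of amplitudes, returns to the boundary value problem, and concludes with Itô's formula. The difficulty lies in the continuous spectrum, which couples every site of the patch to every other site. We know of no other proof.

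Specifically, the proof given here has two steps.

1. The boundary Green's function is a surface wave plus a remainder $H_x$. Deleting $H_x$ for all $x\ne0$ changes the scattering coefficients by $O(\sigma)$ in mean. This follows from an estimate of principal minors.
2. The resulting model is a chain of absorbing point scatterers. Its moments are computed by adding one scatterer at a time.

No eigenfunction expansion, diffusion approximation theorem or stochastic calculus is used, and no result of [1] is assumed. Two hypotheses that are not written in [1] appear in our statement: a Lindeberg condition, which holds for $\mu_x=\sigma\xi_x$ with any fixed law of $\xi_x$ of unit variance, and the exclusion of the wavenumber $\pi/2$. We show that the statement is false if either one is dropped.

Several ingredients are borrowed. Expressing scattering data through determinants goes back to Jost and Pais [5]. Orthogonality of the expansion in minors is used for random matrices in [6, 7], and $L^2$ estimates of multilinear expansions are standard for weakly disordered systems [8]. Our row reduction is the classical one for single-pair matrices [9]. The second step is the invariant embedding method for one-dimensional media [10, 4], including lossy media [11, 12]. Lattice versions are found in [13, 14, 15], and the anomaly at $\pi/2$ is that of Kappus and Wegner [16]. The contribution of this article is the first step, Proposition 5.1, and the short complete proof that it makes possible.

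In §2 we describe the lattice and split its Green's function. In §3 we solve the scattering problem for an arbitrary patch and establish the energy balance. The main result is stated in §4 and proved in §5. A conclusion follows, and an appendix examines the two hypotheses.

**Mathematical preliminaries.** The transpose and the adjoint are written $X^\top$ and $X^*$. The operator and Hilbert–Schmidt norms are $\|X\|$ and $\|X\|_{\rm HS}$. For a set $A$ of indices, $X_A$ is the corresponding principal submatrix or subvector. Hadamard's inequality states that $|\det X|$ is at most the product of the Euclidean norms of the rows of $X$. The letter $C$ denotes constants that may change from line to line and do not depend on $N$ or $\sigma$. The length and rescaled length called $\mathtt L$ and $\tilde L$ in [1] are called $N$ and $\ell$ here.

## 2. Lattice model and boundary Green's function

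### 2.1. The discrete Gurtin–Murdoch model

Fix surface parameters $0<\alpha_s<m_s$. A time-harmonic displacement $u_{x,y}$, with $x\in\mathbb Z$ and integer $y\le0$, satisfies

$$u_{x+1,y}+u_{x-1,y}+u_{x,y+1}+u_{x,y-1}+(\omega^2-4)u_{x,y}=0,\qquad y<0,\tag{2.1}$$

$$\alpha_s(u_{x+1,0}+u_{x-1,0}-2u_{x,0})+u_{x,-1}-u_{x,0}+m_s\omega^2u_{x,0}=f_x.\tag{2.2}$$

The unperturbed lattice has $f=0$. It carries the surface wave $e^{ikx+\eta y}$, with $k\in(0,\pi)$ and $\eta>0$, when

$$\omega^2=\gamma_0+2-2\cosh\eta,\qquad m_s\omega^2=\alpha_s\gamma_0+1-e^{-\eta},\qquad \gamma_0:=2-2\cos k.\tag{2.3}$$

Eliminating $\omega$ gives $(m_s-\alpha_s)\gamma_0=2m_s(\cosh\eta-1)+1-e^{-\eta}$. Thus each $k\in(0,\pi)$ determines one $\eta>0$ and one $\omega>0$, and $\omega$ increases with $k$ through the surface wave band. We fix such a frequency and note that $0<\omega^2<\gamma_0<4$.

For $\gamma\in[0,4]$, let $\lambda(\gamma)$ be the root of $\lambda+\lambda^{-1}=2+\gamma-\omega^2$ with $|\lambda|\le1$ and $\operatorname{Im}\lambda\ge0$. Set

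$$K(\gamma)=\lambda(\gamma)+m_s\omega^2-1-\alpha_s\gamma .$$

On $[0,\omega^2)$ we have $\operatorname{Im}K>0$. On $[\omega^2,4]$ the function $K$ is real and strictly decreasing. By (2.3), its only zero is $\gamma_0$, where $\lambda=e^{-\eta}$, $\lambda'=-(e^{2\eta}-1)^{-1}$ and

$$K'(\gamma_0)=-\frac1{\rho_0},\qquad \rho_0:=\frac1{\alpha_s+(e^{2\eta}-1)^{-1}} .$$

For $0<\gamma<\omega^2$, put $\theta(\gamma)=\arccos(1-\gamma/2)$ and

$$\rho(\gamma):=-\frac1\pi\operatorname{Im}\frac1{K(\gamma)}=\frac2\pi\,\frac{\sqrt{(\omega^2-\gamma)(\gamma-\omega^2+4)}}{(\omega^2-\gamma)(\gamma-\omega^2+4)+\big((2\alpha_s-1)\gamma+(1-2m_s)\omega^2\big)^2}.$$

These are the weights $\rho(\gamma_0)$ and $\rho(\gamma)$ of [1]. We shall use the constants

$$c=\frac{\rho_0}{2i\sin k}=-i|c|,\qquad \tilde\Lambda=\frac{2\sin k}{\rho_0}\int_0^{\omega^2}\frac{\rho(\gamma)}{\sin\theta(\gamma)}\,d\gamma>0 .\tag{2.4}$$

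### 2.2. Splitting of the Green's function

Let $G_x$ be the boundary value of the outgoing solution of (2.1)–(2.2) with $f_x=\delta_{x,0}$. As in [1], outgoing means obtained in the limit of vanishing absorption. Define

$$h(\gamma)=\frac1{K(\gamma)}-\frac{\rho_0}{\gamma_0-\gamma}.$$

The pole cancels, so $h$ is continuous on $[0,4]$. Its imaginary part is $-\pi\rho<0$ on $(0,\omega^2)$ and zero on $[\omega^2,4]$.

**Lemma 2.1.** *We have*

$$G_x=c\,e^{ik|x|}+H_x,\qquad H_x:=\frac1{2\pi}\int_{-\pi}^{\pi}h(2-2\cos\theta)\,e^{i\theta x}\,d\theta,\qquad \operatorname{Im}H_0=-\tfrac12|c|\tilde\Lambda .\tag{2.5}$$

*Proof.* Replace $\omega^2$ by $\omega^2+i\varepsilon$, with $\varepsilon>0$, and denote the resulting functions by $\lambda_\varepsilon$ and $K_\varepsilon$. The Fourier transform in $x$ of the decaying solution is $\lambda_\varepsilon^{-y}/K_\varepsilon$, evaluated at $\gamma=2-2\cos\theta$.

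As $\varepsilon\downarrow0$, $K_\varepsilon\to K$ uniformly on $[0,4]$. Near $(\gamma_0,0)$ it is analytic in $(\gamma,\varepsilon)$, so it has a simple zero

$$\gamma_\varepsilon=\gamma_0+i\varepsilon\rho_0\big(m_s+(e^{2\eta}-1)^{-1}\big)+O(\varepsilon^2).$$

Hence $1/K_\varepsilon=\rho_\varepsilon/(\gamma_\varepsilon-\gamma)+h_\varepsilon$, where $\rho_\varepsilon\to\rho_0$ and $h_\varepsilon\to h$ uniformly on $[0,4]$.

Write $\gamma_\varepsilon=2-2\cos k_\varepsilon$ with $k_\varepsilon\to k$. Then $\operatorname{Im}k_\varepsilon>0$ for small $\varepsilon$. Summing a geometric series shows that $1/(\gamma_\varepsilon-2+2\cos\theta)$ is the Fourier transform of $e^{ik_\varepsilon|x|}/(2i\sin k_\varepsilon)$. Letting $\varepsilon\downarrow0$ gives the formula for $G_x$. Finally, the substitution $d\gamma=2\sin\theta\,d\theta$ gives

$$\operatorname{Im}H_0=-\int_0^{\omega^2}\frac{\rho(\gamma)}{2\sin\theta(\gamma)}\,d\gamma=-\tfrac12|c|\tilde\Lambda.\qquad\square$$

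## 3. Exact solution for a finite patch of perturbed masses

### 3.1. Reflection and transmission coefficients

Let the mass at $(x,0)$ be $m_s(1+\mu_x)$ for $1\le x\le N$. This amounts to the sources

$$f_x=V_xu_{x,0},\qquad V_x:=-m_s\omega^2\mu_x,$$

in (2.2). The total field is the incident wave $e^{ikx+\eta y}$ plus the outgoing field of these sources. On the boundary it equals $e^{ikx}+\sum_jG_{x-j}f_j$.

Introduce the vector $\mathbf e=(e^{ikx})_{x=1}^N$ and the $N\times N$ matrices

$$V=\operatorname{diag}(V_x),\qquad S=(e^{ik|x-j|}),\qquad H=(H_{x-j}),\qquad G=cS+H .$$

Then $f=V(\mathbf e+Gf)$. By the Riemann–Lebesgue lemma, $H_x\to0$ as $|x|\to\infty$. The boundary field is therefore asymptotic to $e^{ikx}+Re^{-ikx}$ on the left and to $Te^{ikx}$ on the right, where

$$f=V(\mathbf e+Gf),\qquad R=c\,\mathbf e^\top f,\qquad T=1+c\,\mathbf e^*f .\tag{3.1}$$

These are the reflection and transmission coefficients of [1].

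We compare (3.1) with the *local model*, obtained by replacing $G$ with

$$G^\circ=cS+H_0I .$$

Its solution and coefficients are denoted by $f^\circ$, $R^\circ$ and $T^\circ$.

### 3.2. Energy balance

By Parseval's identity and the properties of $h$,

$$\|H\|\le\|h\|_\infty,\qquad \operatorname{Im}(f^*Hf)=\frac1{2\pi}\int_{-\pi}^{\pi}\operatorname{Im}h(2-2\cos\theta)\Big|\sum_jf_je^{-ij\theta}\Big|^2d\theta<0\quad(f\ne0).\tag{3.2}$$

The inequality is strict because a nonzero trigonometric polynomial cannot vanish on an interval. The matrix $H_0I$ obeys the same two inequalities.

**Proposition 3.1.** *For every real diagonal $V$, the matrices $I-VG$ and $I-VG^\circ$ are invertible, and*

$$|R|^2+|T|^2\le1,\qquad |R^\circ|^2+|T^\circ|^2\le1 .$$

*Proof.* The matrix $S$ is symmetric with real part $(\cos k(x-j))$. Hence, for every vector $f$,

$$\operatorname{Im}(f^*Gf)=-\tfrac12|c|\big(|\mathbf e^\top f|^2+|\mathbf e^*f|^2\big)+\operatorname{Im}(f^*Hf).\tag{3.3}$$

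If $f=VGf$, then $f^*Gf=\sum_xV_x|(Gf)_x|^2$ is real, and (3.2)–(3.3) force $f=0$. This proves invertibility.

If $f$ solves (3.1), then $f^*(\mathbf e+Gf)$ is likewise real, so $\operatorname{Im}(\mathbf e^*f)=\operatorname{Im}(f^*Gf)$. With (3.3), this gives

$$|R|^2+|T|^2-1=2|c|\operatorname{Im}(\mathbf e^*f)+|c|^2\big(|\mathbf e^\top f|^2+|\mathbf e^*f|^2\big)=2|c|\operatorname{Im}(f^*Hf)\le0 .$$

The same argument applies with $H_0I$ in place of $H$. $\square$

The nonnegative quantity $\mathcal D=1-|R|^2-|T|^2$ is the radiative loss.

## 4. Moments for small, random mass perturbations

For each $\sigma>0$, let the $\mu_x$ be real, independent and identically distributed, with mean zero and variance $\sigma^2$. We assume that they are small in Lindeberg's sense:

$$\mathbb E\big[\mu_1^2\,\mathbf 1_{|\mu_1|>\delta}\big]=o(\sigma^2)\quad\text{as }\sigma\to0,\ \text{for every }\delta>0.\tag{4.1}$$

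This holds if $\mu_x=\sigma\xi_x$ and the law of $\xi_x$ is fixed. It also holds if the $\mu_x$ are bounded by a constant that tends to zero. Define

$$\tau=\frac1{L_{\rm loc}}:=|c|^2\,\mathbb E[V_1^2]=\frac{\sigma^2m_s^2\omega^4\rho_0^2}{4\sin^2k}.\tag{4.2}$$

**Proposition 4.1 (main result).** *Assume (4.1) and $k\ne\pi/2$. Fix an integer $q\ge0$ and take $N=\lfloor\ell L_{\rm loc}\rfloor$. For every integer $p\ge0$,*

$$\mathbb E\big[|R|^{2p}|T|^{2q}\big]\longrightarrow M_p(\ell)\qquad\text{as }\sigma\to0,$$

*locally uniformly in $\ell\ge0$. Here $(M_p)_{p\ge0}$ is the unique bounded solution of*

$$\partial_\ell M_p=(p+q)^2(M_{p+1}-M_p)+p^2(M_{p-1}-M_p)+\big(q(q-1)-\tilde\Lambda(2p+q)\big)M_p\tag{4.3}$$

*with $M_p(0)=\mathbf 1_{p=0}$.*

Bounded means bounded uniformly in $p$ on compact intervals of $\ell$. The term containing $M_{-1}$ has coefficient zero.

For $q=0$, writing $\mathcal R_p$ for $M_p$, the system is

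$$\partial_\ell\mathcal R_p=p^2(\mathcal R_{p+1}+\mathcal R_{p-1}-2\mathcal R_p)-2\tilde\Lambda p\,\mathcal R_p ,$$

which is Proposition 4.1 of [1]. The cases $q=1$ and $q=2$ are the systems stated there for $\mathcal T_p$ and $\mathcal U_p$. Since all joint moments converge and the variables lie in $[0,1]$, the triple $(|R|^2,|T|^2,\mathcal D)$ converges in law.

## 5. Proof (determinants and a recursion)

### 5.1. Reduction to the local model

This step uses neither (4.1) nor the condition $k\ne\pi/2$.

**Proposition 5.1.** *For all $N$ and $\sigma$,*

$$\mathbb E\big[|R-R^\circ|+|T-T^\circ|\big]\le C\sigma^2\sqrt N\,e^{C\sigma^2N}.$$

*In particular, the left side is $O(\sigma)$ when $N\sigma^2$ is bounded.*

For $w\in\{0,\mathbf e,\bar{\mathbf e}\}$, define

$$\Delta_w=\det\big(I-V(G-c\,\mathbf ew^\top)\big),\qquad \Delta_w^\circ=\det\big(I-V(G^\circ-c\,\mathbf ew^\top)\big).$$

Since $f=(I-VG)^{-1}V\mathbf e$, the determinant formula for a rank-one perturbation gives $\Delta_w=\Delta_0(1+c\,w^\top f)$. Thus

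$$\Delta_{\mathbf e}=\Delta_0(1+R),\qquad \Delta_{\bar{\mathbf e}}=\Delta_0T,\tag{5.1}$$

and the same identities hold in the local model. We compare the determinants minor by minor. Let $J=H-H_0I$.

**Lemma 5.2.** *For each of the three vectors $w$, and each $A\subset\{1,\dots,N\}$ with $n\ge1$ elements,*

$$\big|\det(G-c\,\mathbf ew^\top)_A-\det(G^\circ-c\,\mathbf ew^\top)_A\big|\le C^n\|J_A\|_{\rm HS}.$$

*Proof.* Write $A=\{x_1<\dots<x_n\}$. Let $B$ be the lower bidiagonal matrix with

$$B_{jj}=1,\qquad B_{j,j-1}=-e^{ik(x_j-x_{j-1})}.$$

Then $\det B=1$, $\|B\|\le2$, and $B\mathbf e_A$ vanishes except in its first entry.

For $l<j$ we have

$$(BS_A)_{jl}=e^{ik(x_j-x_l)}-e^{ik(x_j-x_{j-1})}e^{ik(x_{j-1}-x_l)}=0.$$

So $BS_AB^\top$ is upper triangular. It is also symmetric, hence diagonal. It follows that

$$Y=cB(S-\mathbf ew^\top)_AB^\top$$

has no off-diagonal entries outside its first row. All entries of $Y$ have modulus at most $8|c|$.

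The two determinants to be compared are those of $Y+BH_AB^\top$ and $Y+H_0BB^\top$. Put $C_0=8|c|+4\|h\|_\infty$. By (3.2), in both matrices the first row has norm at most $C_0\sqrt n$, and every other row has norm at most $C_0$. Each row of their difference $BJ_AB^\top$ has norm at most $4\|J_A\|_{\rm HS}$.

Pass from one matrix to the other by changing one row at a time, and apply Hadamard's inequality to each of the $n$ differences. The total is at most $4n^{3/2}C_0^{n-1}\|J_A\|_{\rm HS}$. $\square$

*Proof of Proposition 5.1.* For any matrix $X$,

$$\det(I-VX)=\sum_{A\subset\{1,\dots,N\}}(-1)^{|A|}\det X_A\prod_{j\in A}V_j .$$

The products $\prod_{j\in A}V_j$ are orthogonal in $L^2$, because the $V_j$ are independent and centred.

The matrix $J$ has zero diagonal, so sets with $|A|\le1$ do not contribute to $\Delta_w-\Delta_w^\circ$. For $n\ge2$, each off-diagonal entry of $J$ occurs in $\binom{N-2}{n-2}$ of the submatrices $J_A$ with $|A|=n$. Moreover, $\|J\|_{\rm HS}^2\le\|H\|_{\rm HS}^2\le N\|h\|_\infty^2$. Lemma 5.2 therefore yields

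$$\mathbb E|\Delta_w-\Delta_w^\circ|^2\le\sum_{n=2}^N(C\sigma^2)^n\binom{N-2}{n-2}N\|h\|_\infty^2\le C\sigma^4Ne^{C\sigma^2N}.\tag{5.2}$$

It remains to control the denominator. The matrix $S-\mathbf e\mathbf e^*$ is strictly upper triangular, so

$$\Delta_0^\circ T^\circ=\Delta^\circ_{\bar{\mathbf e}}=\prod_{j=1}^N(1-H_0V_j)=:P.\tag{5.3}$$

Since $H_0\notin\mathbb R$, we have $P\ne0$. Since $|T^\circ|\le1$, we have $|\Delta_0^\circ|\ge|P|$. The function $v\mapsto|1-H_0v|^{-2}$ has a bounded second derivative on $\mathbb R$. Taylor's formula and independence give

$$\mathbb E|P|^{-2}\le(1+C\sigma^2)^N.\tag{5.4}$$

Finally, (5.1) implies

$$\begin{aligned}\Delta_0^\circ(R-R^\circ)&=(\Delta_{\mathbf e}-\Delta^\circ_{\mathbf e})-(1+R)(\Delta_0-\Delta_0^\circ),\\ \Delta_0^\circ(T-T^\circ)&=(\Delta_{\bar{\mathbf e}}-\Delta^\circ_{\bar{\mathbf e}})-T(\Delta_0-\Delta_0^\circ).\end{aligned}$$

As $|R|,|T|\le1$, we obtain

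$$|R-R^\circ|+|T-T^\circ|\le3|P|^{-1}\sum_w|\Delta_w-\Delta_w^\circ|.$$

The Cauchy–Schwarz inequality, (5.2) and (5.4) complete the proof. $\square$

### 5.2. Recursion for the local model

For $v\in\mathbb R$, set

$$\beta(v)=\frac{cv}{1-H_0v},\qquad\text{so that}\qquad \operatorname{Re}\beta(v)=\frac{|c|\,v^2\operatorname{Im}H_0}{|1-H_0v|^2}\le0 .$$

With $U=\mathbf e+cSf^\circ$, the local system reads $cf_x^\circ=\beta(V_x)U_x$. For $1\le x\le N+1$, define the right-going and left-going amplitudes

$$a_x=e^{ikx}\Big(1+c\sum_{j<x}e^{-ikj}f^\circ_j\Big),\qquad b_x=c\,e^{-ikx}\sum_{j\ge x}e^{ikj}f_j^\circ .$$

For $x\le N$ they satisfy

$$U_x=e^{-ik}a_{x+1}+e^{ik}b_{x+1},\qquad a_x=e^{-ik}a_{x+1}-\beta(V_x)U_x,\qquad b_x=e^{ik}b_{x+1}+\beta(V_x)U_x .\tag{5.5}$$

Consequently,

$$|a_x|^2-|b_x|^2=|a_{x+1}|^2-|b_{x+1}|^2-2|U_x|^2\operatorname{Re}\beta(V_x).$$

Now $b_{N+1}=0$, and $|a_{N+1}|=|T^\circ|>0$ by (5.3). Hence $|a_x|^2-|b_x|^2\ge|a_{N+1}|^2>0$ for every $x$. The ratios

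$$z_n=e^{2ik}\frac{b_{N+1-n}}{a_{N+1-n}},\qquad t_n=e^{-ikn}\frac{a_{N+1}}{a_{N+1-n}},\qquad 0\le n\le N,$$

are thus well defined and have modulus at most one. They satisfy

$$(z_0,t_0)=(0,1),\qquad |z_N|=|R^\circ|,\qquad |t_N|=|T^\circ|.$$

By (5.5), $(z_{n+1},t_{n+1})=(e^{2ik}Z,\Theta)$, where

$$Z=z+\frac{\beta(1+z)^2}{1-\beta(1+z)},\qquad \Theta=\frac t{1-\beta(1+z)},\tag{5.6}$$

evaluated at $(z,t)=(z_n,t_n)$ and $\beta=\beta(V_{N-n})$. Since $V_{N-n}$ is independent of $(z_n,t_n)$, this is a Markov chain whose transition rule does not depend on $N$.

Differentiating (5.6) gives $\partial_\beta Z=(1+Z)^2$ and $\partial_\beta\Theta=(1+Z)\Theta$. In other words, (5.6) is the flow, at time $\beta$, of the vector field

$$D=(1+z)^2\partial_z+(1+z)\,t\,\partial_t .$$

Let $\nu=cH_0/|c|^2$. By (2.5), $2\operatorname{Re}\nu=-\tilde\Lambda$.

**Lemma 5.3.** *Let $\phi$ and $\psi$ be polynomials in $(z,t)$, and take $\beta=\beta(V_1)$ in (5.6). Under (4.1), uniformly for $|z|,|t|\le1$,*

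$$\mathbb E\big[(\phi\bar\psi)(Z,\Theta)\big]=(\phi\bar\psi)(z,t)+\tau\,Q(\phi,\psi)(z,t)+o(\tau),$$

*where*

$$Q(\phi,\psi)=D\phi\,\overline{D\psi}+\big(\nu D\phi-\tfrac12D^2\phi\big)\bar\psi+\phi\,\overline{\big(\nu D\psi-\tfrac12D^2\psi\big)} .$$

*Proof.* We have $\beta(v)=cv+cH_0v^2+O(v^3)$ and $c^2=-|c|^2$. The flow property gives

$$\phi(Z,\Theta)=\phi+cv\,D\phi+|c|^2v^2\big(\nu D\phi-\tfrac12D^2\phi\big)+O(v^3).$$

So the coefficient of $v^2$ in $F(v):=(\phi\bar\psi)(Z,\Theta)$ is $|c|^2Q(\phi,\psi)$.

To bound the remainder for all real $v$, put $g=H_0+c(1+z)$ and $\chi=cv/(1-gv)$. Then

$$Z=z+(1+z)^2\chi,\qquad \Theta=t+(1+z)t\chi .$$

For $|z|\le1$, the number $g$ is bounded and $\operatorname{Im}g\le\operatorname{Im}H_0<0$. Hence $\chi$ and its first three derivatives in $v$ are bounded, uniformly in $v\in\mathbb R$ and $|z|\le1$. The same is then true of $F$. The second-order Taylor remainder of $F$ is therefore at most $C\min(v^2,|v|^3)$.

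By (4.1), $\mathbb E\min(V_1^2,|V_1|^3)=o(\sigma^2)$. Since $\mathbb EV_1=0$ and $|c|^2\,\mathbb EV_1^2=\tau$, the lemma follows. $\square$

### 5.3. Limit of the moments

Fix $q$, and let

$$\phi_p=z^pt^q,\qquad X_{p,r}(n)=\mathbb E\big[(\phi_p\bar\phi_r)(z_n,t_n)\big].$$

Then $|X_{p,r}|\le1$. For fixed $p$ and $r$, Lemma 5.3 gives, uniformly in $n$,

$$X_{p,r}(n+1)=e^{2ik(p-r)}\Big(X_{p,r}(n)+\tau\,\mathbb E\big[Q(\phi_p,\phi_r)(z_n,t_n)\big]+o(\tau)\Big).\tag{5.7}$$

**Oscillating terms.** Summing (5.7) over $n$ shows that $(1-e^{2ik(p-r)})\sum_{j<n}X_{p,r}(j)=O(1+n\tau)$. Thus, when $n\tau$ is bounded,

$$\tau\sum_{j<n}X_{p,r}(j)=O(\tau)\qquad\text{if }e^{2ik(p-r)}\ne1.\tag{5.8}$$

Since $k\in(0,\pi)$ and $k\ne\pi/2$, this applies whenever $|p-r|\in\{1,2\}$.

**Diagonal terms.** Direct differentiation gives

$$D\phi_p=p\,\phi_{p-1}+(2p+q)\phi_p+(p+q)\phi_{p+1}.$$

The coefficient of $\phi_p$ in $D^2\phi_p$ is therefore

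$$p(p-1+q)+(2p+q)^2+(p+q)(p+1)=(2p+q)^2+2p^2+2pq+q.$$

It follows that

$$Q(\phi_p,\phi_p)=p^2|\phi_{p-1}|^2+(p+q)^2|\phi_{p+1}|^2-\big(2p^2+2pq+q+\tilde\Lambda(2p+q)\big)|\phi_p|^2+\cdots,$$

where the dots stand for a finite linear combination of terms $\phi_r\bar\phi_{r'}$ with $|r-r'|\in\{1,2\}$.

Denote the right side of (4.3) by $(\mathcal AM)_p$, and set $M^\sigma_p(\ell)=X_{p,p}(\lfloor\ell/\tau\rfloor)$. The three displayed coefficients are those of $\mathcal A$. Summing (5.7) with $r=p$ and using (5.8), we find

$$M_p^\sigma(\ell)=\mathbf 1_{p=0}+\int_0^\ell(\mathcal AM^\sigma)_p(s)\,ds+o(1),\tag{5.9}$$

locally uniformly in $\ell$.

The functions $M^\sigma_p$ take values in $[0,1]$. For each $p$, the integral in (5.9) is Lipschitz in $\ell$, uniformly in $\sigma$. By the Arzelà–Ascoli theorem and a diagonal argument, every sequence $\sigma\to0$ has a subsequence along which all the $M_p^\sigma$ converge locally uniformly. The limit is a bounded solution of (4.3) with the required initial value.

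**Uniqueness.** Let $(d_p)$ be the difference of two bounded real solutions. For $\delta>0$, put

$$W_p(\ell)=\delta(p+1)e^{\kappa\ell},\qquad \kappa=2q^2+2q+1.$$

Then

$$(\mathcal AW)_p\le\delta e^{\kappa\ell}\big(2pq+q^2+q^2(p+1)\big)<\kappa W_p=\partial_\ell W_p .$$

On a compact interval, $d_p<W_p$ for all large $p$. At $\ell=0$ this inequality holds for all $p$. If it ever failed, there would be a first $\ell>0$ at which $d_p=W_p$ for some $p$, with $d_r\le W_r$ for every $r$. The off-diagonal coefficients of $\mathcal A$ are nonnegative, so at that point

$$\partial_\ell W_p\le\partial_\ell d_p=(\mathcal Ad)_p\le(\mathcal AW)_p<\partial_\ell W_p,$$

a contradiction. Letting $\delta\to0$ gives $d\le0$, and the same argument applies to $-d$. Hence $d=0$, and $M_p^\sigma\to M_p$ without passing to a subsequence.

**End of the proof.** For $N=\lfloor\ell L_{\rm loc}\rfloor$ we have $M_p^\sigma(\ell)=\mathbb E[|R^\circ|^{2p}|T^\circ|^{2q}]$. The function $|z|^{2p}|t|^{2q}$ is Lipschitz on $\{|z|,|t|\le1\}$. By Proposition 5.1,

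$$\mathbb E\big[|R|^{2p}|T|^{2q}\big]=M_p^\sigma(\ell)+O(\sigma),$$

locally uniformly in $\ell$. This proves Proposition 4.1. $\square$

## 6. Conclusion

On the scale of the localization length, the bulk of the lattice acts on the surface wave through the single number $H_0$, the regular part of the Green's function at its source. The imaginary part of $H_0$ gives the loss parameter $\tilde\Lambda$. Its real part does not enter the limiting moments of the reflectance or the transmittance.

The reduction uses only the two properties (3.2) of the remainder $H$. The argument therefore applies to any lattice whose boundary Green's function is one guided wave plus a translation-invariant, bounded, strictly dissipative remainder.

## Appendix A. The two hypotheses cannot be dropped

This appendix is not used in the proof of Proposition 4.1. For comparison, (4.3) with $q=0$ gives, as $\ell\to0$,

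$$\mathcal R_1=\ell-(1+\tilde\Lambda)\ell^2+O(\ell^3),\qquad \mathcal R_2=2\ell^2+O(\ell^3).\tag{A.1}$$

### A.1. The wavenumber $\pi/2$

Let $k=\pi/2$ and $q=0$, and assume (4.1). The phase factor in (5.7) is now $(-1)^{p-r}$. Monomials $z^p\bar z^r$ of odd total degree still average out by (5.8).

For even $p+r$, the compactness argument of §5.3 gives subsequential limits $Y_{p,r}(\ell)$ of $X_{p,r}(\lfloor\ell/\tau\rfloor)$. Their derivatives are obtained from the terms of even total degree in $Q(z^p,z^r)$. From

$$Dz=(1+z)^2,\quad D^2z=2(1+z)^3,\quad D(z^2)=2z(1+z)^2,\quad D^2(z^2)=(1+z)^2(2+8z+6z^2),$$

these even parts are

$$\begin{aligned}Q(z,z):&\quad 1+2\operatorname{Re}z^2-2(1+\tilde\Lambda)|z|^2+O(|z|^4),\\ Q(z^2,1):&\quad -1+O(|z|^2),\\ Q(z^2,z^2):&\quad 4|z|^2-2\operatorname{Re}z^2+O(|z|^4).\end{aligned}$$

Since $|z_n|\le1$, the error terms contribute $O(Y_{2,2})$, $O(Y_{1,1})$ and $O(Y_{2,2})$, respectively. Integrating from zero initial values gives first $Y_{1,1}=\ell+O(\ell^2)$ and $Y_{2,0}=-\ell+O(\ell^2)$, and then

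$$Y_{2,2}=3\ell^2+O(\ell^3),\qquad Y_{1,1}=\ell-(2+\tilde\Lambda)\ell^2+O(\ell^3).$$

By Proposition 5.1, these are also the subsequential limits of $\mathbb E|R|^4$ and $\mathbb E|R|^2$. Both disagree with (A.1) for small $\ell>0$.

### A.2. Rare perturbations of fixed size

Fix $a\in(0,1)$. Let $\mu_x=\pm a$ with probability $\sigma^2/(2a^2)$ each, and $\mu_x=0$ otherwise. The mean is zero and the variance is $\sigma^2$, but (4.1) fails.

Put $v=m_s\omega^2a$. The number of defects in the patch is binomial, with mean tending to $\ell/(|c|v)^2$. By (3.1), a single defect gives $|R|^2=|c|^2v^2/|1\pm vG_0|^2$. Two or more defects occur with probability $O(\ell^2)$. Every limit point of $\mathbb E|R|^2$ as $\sigma\to0$ is therefore

$$\frac\ell2\Big(\frac1{|1-vG_0|^2}+\frac1{|1+vG_0|^2}\Big)+O(\ell^2).$$

The coefficient of $\ell$ is a rational function of $v$ that vanishes at infinity. It equals $1$ for only finitely many $v$, so (A.1) fails for all but finitely many $a$.
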